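\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newdefinition{question}{Question}

\newcommand{\R}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\covc}{\operatorname{cov}(\mathcal{M})=\mathfrak{c}}

\begin{document}
\begin{frontmatter}
\title{Selective versus Ramsey for block spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

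\begin{abstract}
Dobrinen asked for which topological Ramsey spaces every selective ultrafilter is Ramsey. Trujillo showed that this can fail for the spaces $\R_n$, $1\le n<\omega$, and their finite products. We answer the question for all block spaces, a class containing these, by a combinatorial criterion that is exact when $\covc$.

For $\R_\alpha$ and $\cH^\alpha$, $1\le\alpha<\omega_1$, we prove in ZFC that if there is a selective ultrafilter at all, then there is one that is not Ramsey. This answers two questions of Trujillo under the weakest possible hypothesis. If $\covc$, then on these spaces, and on all product spaces built from Ramsey classes with strong amalgamation, the Ramsey property can first fail at any prescribed length of approximation and with any prescribed Ramsey degree. In the opposite direction, we construct a block space for which ZFC proves that selective and Ramsey are equivalent, although its selective ultrafilters are p-points that are not selective in the classical sense.
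\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Our subject is the extent to which a classical theorem of Kunen survives the passage from the Ellentuck space to other topological Ramsey spaces. A nonprincipal ultrafilter on $\omega$ is \emph{selective} if for all members $D_0\supseteq D_1\supseteq\cdots$ it has a member $D$ such that $l\in D_{n+1}$ whenever $n<l$ are in $D$.

\begin{theorem}[Kunen, see \cite{Booth}]
\label{thm:Kunen}
A nonprincipal ultrafilter on $\omega$ is selective if and only if it contains a homogeneous set for every $2$-coloring of $[\omega]^2$.
\end{theorem}

Mijares \cite{Mijares} extended both sides of this equivalence to topological Ramsey spaces. This prompted the following problem, recorded in \cite{Trujillo}.

\begin{question}[Dobrinen]
\label{q:Dobrinen}
For which topological Ramsey spaces is every selective ultrafilter Ramsey?
\end{question}

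Trujillo \cite{Trujillo} forced selective ultrafilters that are not Ramsey for the spaces $\R_n$, $1\le n<\omega$, of Dobrinen and Todorcevic \cite{DT1,DT2}, and for their finite products. He inserts an extra level into the tree defining the space and reads off from it a partition of the second approximations. He asked what happens for $\R_\alpha$ and for the hypercube spaces $\cH^\alpha$ when $\omega\le\alpha<\omega_1$. We know of no earlier answer to either question.

He also asked whether the Ellentuck space is the only space for which the two notions agree. Taken literally, this is answered negatively by the Milliken space, through work of Blass \cite{Blass} and Zheng \cite{Zheng}. There, as in the Ellentuck space, an approximation is extended by adding one point of the base set. In the spaces of \cite{Trujillo} it is extended by a finite block of points, of growing size. One might expect this feature alone to separate the two notions. We show that it does so in all the cases asked about, but not in general.

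Section \ref{sec:background} collects the results that we quote. In Section \ref{sec:setting} we define block spaces, together with $n$-Ramsey ultrafilters, which have homogeneous sets for partitions of the $n$-th approximations.

In Section \ref{sec:towers} we answer Question \ref{q:Dobrinen} for block spaces. Assuming $\covc$, a selective ultrafilter that is not Ramsey exists exactly when some coloring of blocks admits a certain tower of finite partition relations (Theorem \ref{thm:criterion}).

In Section \ref{sec:products} we build such towers for products of Ramsey classes with strong amalgamation. For every $n\ge1$ and $2\le t\le\omega$, we obtain a selective $n$-Ramsey ultrafilter whose Ramsey degree for $(n+1)$-st approximations is exactly $t$ (Theorem \ref{thm:hierarchy}).

In Section \ref{sec:ZFC} we turn to $\R_\alpha$ and $\cH^\alpha$ and remove the set-theoretic hypothesis. From any Ramsey ultrafilter for one of these spaces we construct, in ZFC, a selective ultrafilter for the same space that is not Ramsey (Theorem \ref{thm:ZFC}).

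In Section \ref{sec:example} we construct a block space in which colorings of blocks can be coded by colorings of points. Every selective ultrafilter for this space is Ramsey (Theorem \ref{thm:example}). Section \ref{sec:conclusion} lists what remains open.

\section{Background}
\label{sec:background}

Consider a quasi-ordered set $(\R,\le)$ with approximation maps $r_n$. Let $\AR_n$ be the range of $r_n$, let $\AR=\bigcup_n\AR_n$, and write $|a|=n$ for $a\in\AR_n$. Write $a\sqsubseteq b$ if $a$ is an initial approximation of $b$, and put $[a,Y]=\{X\le Y:r_{|a|}(X)=a\}$. The axioms of \cite{Todorcevic} are as follows.
\begin{description}
\item[A.1] $r_0(X)=\emptyset$; distinct members of $\R$ differ in some approximation; and $r_i(X)=r_j(Y)$ implies $i=j$ and $r_k(X)=r_k(Y)$ for $k<i$.
\item[A.2] There is a quasi-order $\le_{\rm fin}$ on $\AR$ with finitely many elements below each element, such that $X\le Y$ iff $\forall i\,\exists j\ r_i(X)\le_{\rm fin}r_j(Y)$, and $a\sqsubseteq b\le_{\rm fin}c$ implies $a\le_{\rm fin}c'$ for some $c'\sqsubseteq c$.
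\item[A.3] Let $n$ be least with $a\le_{\rm fin}r_n(Y)$. Then $[a,X]\ne\emptyset$ for all $X\in[r_n(Y),Y]$. If $X\le Y$ and $[a,X]\neq\emptyset$, then $\emptyset\ne[a,X']\subseteq[a,X]$ for some $X'\in[r_n(Y),Y]$.
\item[A.4] For $a,Y,n$ as in \textbf{A.3}, each $2$-coloring of $\AR_{|a|+1}$ is constant on $\{r_{|a|+1}(Z):Z\in[a,X]\}$ for some $X\in[r_n(Y),Y]$.
\end{description}
By the abstract Ellentuck theorem \cite[Theorem 5.4]{Todorcevic}, if $\R$ is closed in $\AR^\omega$ and satisfies these axioms, then it is a topological Ramsey space.

A \emph{Ramsey class} is a class $\K$ of finite linearly ordered relational structures, closed under isomorphism and substructures, such that for all $A,B\in\K$ and $r<\omega$ there is $C\in\K$ with $C\to(B)^A_r$. This means that every $r$-coloring of the copies of $A$ in $C$ is constant on the copies of $A$ in some copy of $B$. The class has \emph{strong amalgamation} if any two members that intersect in a common, possibly empty, substructure are substructures of a single member.

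\begin{theorem}[Product Ramsey theorem, \cite{Sokic}; see also \cite{DMT}]
\label{thm:product}
Let $A_j,B_j$ belong to a Ramsey class $\K_j$ for $j<p$, and let $r<\omega$. There are $C_j\in\K_j$ with the following property. For every $r$-coloring of the tuples $(A_j')_{j<p}$ of copies of $A_j$ in $C_j$, there are copies $B_j'$ of $B_j$ in $C_j$ such that all tuples with $A'_j\subseteq B'_j$ for every $j$ have the same color.
\end{theorem}

\begin{theorem}[\cite{AH,NR}]
\label{thm:NR}
For $1\le s,t<\omega$, the finite linear orders equipped with a $t$-coloring of their $s$-element subsets form a Ramsey class.
\end{theorem}

The hypothesis $\covc$ says that for any fewer than $\mathfrak c$ dense subsets of a countable partial order there is a filter meeting them all \cite{BJ}. It follows from CH and from MA, and so it holds in a $\sigma$-closed forcing extension.

\section{General setting}
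\label{sec:setting}

A coloring of a family $S$ of sets is said to be \emph{constant on} a set $Y$ if it is constant on $\{b\in S:b\subseteq Y\}$.

\begin{definition}
Let $T$ be the disjoint union of finite sets $T(n)$, $n<\omega$. If $x\in T(n)$ or $\emptyset\ne x\subseteq T(n)$, call $d(x)=n$ the \emph{level} of $x$. A \emph{block system} on $T$ is a sequence of families $\B_k$ of nonempty sets, each set contained in some $T(n)$, satisfying the conditions below. Members of $\B_k$ are called \emph{$k$-blocks}, or blocks of \emph{index} $k$.
\begin{enumerate}
\item[(B1)] The $0$-blocks are the singletons of $T$, and $T(n)$ is an $n$-block.
\item[(B2)] Every $(k+1)$-block contains a $k$-block, and no block contains a block of larger index.
\item[(B3)] For all $k\le m$ there is $N$ such that, for every $2$-coloring of $\B_k$, every $N$-block contains an $m$-block on which the coloring is constant.
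\end{enumerate}
The associated \emph{block space} $\R$ consists of all sets $X=\bigcup_{k<\omega}X(k)$ with $X(k)\in\B_k$ and $d(X(0))<d(X(1))<\cdots$. It is ordered by inclusion, and $r_n(X)=\bigcup_{k<n}X(k)$.
\end{definition}

By (B2), a $k$-block has at least $k+1$ points and level at least $k$.

\begin{lemma}
Every block space is a topological Ramsey space.
\end{lemma}
\begin{proof}
Closedness, \textbf{A.1} and \textbf{A.2} are clear, with $\le_{\rm fin}$ being inclusion. Let $a,Y,n$ be as in \textbf{A.3}, so that $|a|\le n$. For the first part of \textbf{A.3}, continue $a$ by blocks inside $X(n),X(n+1),\dots$. For the second, continue $r_n(Y)$ by blocks inside $X$.

For \textbf{A.4}, give each $|a|$-block $b$ of level above those of $a$ the color of $a\cup b$. By (B3), $Y$ contains blocks of arbitrarily large index on which this coloring is constant, and we may assume that the constant is always the same. Continue $r_n(Y)$ by blocks inside these.
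\end{proof}

Put $\depth(\emptyset)=0$ and $\depth(r_{i+1}(X))=d(X(i))+1$. Note that $\depth(r_i(X))\ge i$. We say that $X\in\R$ \emph{diagonalizes} a decreasing sequence $(Y_n)$ of subsets of $T$ if
\[
X(i)\subseteq Y_{\depth(r_i(X))}\qquad\text{for all }i<\omega.
\]

\begin{definition}
An \emph{$\R$-ultrafilter} is an ultrafilter $\U$ on $T$ for which $\U\cap\R$ is a base.
\begin{enumerate}
\item $\U$ is \emph{selective} if every decreasing sequence in $\U$ is diagonalized by a member of $\U\cap\R$.
\item $\deg_n(\U)$ is the least $t$ such that every finite coloring of $\AR_n$ takes at most $t$ values on the approximations contained in some member of $\U$. If there is no such $t$, then $\deg_n(\U)=\omega$.
\item $\U$ is \emph{$n$-Ramsey} if $\deg_n(\U)=1$, and \emph{Ramsey} if it is $n$-Ramsey for all $n$.
\item $\U$ \emph{decides} a family $S\subseteq\B_k$ if every $2$-coloring of $S$, and hence every finite coloring of $S$, is constant on a member of $\U$.
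\end{enumerate}
\end{definition}

Every $\R$-ultrafilter is $1$-Ramsey. Coloring approximations by their initial segments shows that $(n+1)$-Ramsey implies $n$-Ramsey.

\begin{remark}
The definition of selectivity displayed in \cite{Trujillo} asks only that $X\setminus r_i(X)\subseteq Y_i$. Ours implies it, so our counterexamples are counterexamples in that sense too. On the Ellentuck space the weaker condition describes the rapid p-points. The version with depth is the one that generalizes Theorem \ref{thm:Kunen}, and it is the one needed for the equivalence in Section \ref{sec:example}.
\end{remark}

The next two lemmas adapt standard arguments; compare \cite{Mijares,DMN}.

\begin{lemma}
\label{lem:selective}
Let $\U$ be an $\R$-ultrafilter.
\begin{enumerate}
\item[(a)] $\U$ is selective if and only if it is a p-point and its image $d(\U)$ is a selective ultrafilter on $\omega$.
\item[(b)] If $\U$ is $2$-Ramsey, then it is selective.
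\end{enumerate}
\end{lemma}
\begin{proof}
(a) The forward implication is immediate from the definitions. For the converse, let $(Y_n)$ be decreasing in $\U$. Choose $Y\subseteq Y_0$ in $\U$ almost contained in every $Y_n$. Choose $g$ such that $Y\cap T(l)\subseteq Y_{n+1}$ for $l\ge g(n)$. There is $D\in d(\U)$ such that $l\ge g(n)$ whenever $n<l$ are in $D$. Any $X\in\U\cap\R$ contained in $Y\cap d^{-1}(D)$ diagonalizes $(Y_n)$.

(b) Let $(Y_n)$ be decreasing in $\U$. Color $\{x\}\cup b\in\AR_2$ according to whether $b\subseteq Y_{d(x)+1}$, and let $X\in\U$ be homogeneous. For $x\in X$, the set $X\cap Y_{d(x)+1}$ contains $1$-blocks of arbitrarily high level, so the inclusion always holds on $X$. Let $Z$ be the union of the $1$-blocks contained in $X$. As $X\setminus Z$ contains no $1$-block, $Z\in\U$. Any member of $\U\cap\R$ inside $Z\cap Y_0$ diagonalizes $(Y_n)$.
\end{proof}

\begin{lemma}
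\label{lem:decide}
Let $\U$ be selective.
\begin{enumerate}
\item[(a)] Every finite coloring of $\B_n$ takes at most $\deg_{n+1}(\U)$ values on the $n$-blocks in some member of $\U$.
\item[(b)] If $\U$ is $n$-Ramsey and $\B_n$ is the union of $t<\omega$ families decided by $\U$, then $\deg_{n+1}(\U)\le t$.
\item[(c)] $\U$ is $n$-Ramsey if and only if it decides $\B_k$ for all $k<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Color each member of $\AR_{n+1}$ by the color of its last block. If $X\in\U\cap\R$, then every $n$-block in $X\setminus r_n(X)$ is the last block of a member of $\AR_{n+1}$ contained in $X$.

(b) Let $\B_n=\bigcup_{u<t}S_u$ and let $f$ be a finite coloring of $\AR_{n+1}$. For $a\in\AR_n$ choose $Y_a\in\U$, lying above the levels of $a$, and colors $\varepsilon_u(a)$ such that $f(a\cup b)=\varepsilon_u(a)$ for all $b\in S_u$ with $b\subseteq Y_a$. Only finitely many $a$ have a given depth, so the sets $Y_m=\bigcap\{Y_a:\depth(a)\le m\}$ are in $\U$. Let $X\in\U\cap\R$ diagonalize them. If $a\cup b\in\AR_{n+1}$ is contained in $X$ and has last block $b$, then $b\subseteq Y_a$. Finally, shrink $X$ within $\U$ so that $a\mapsto(\varepsilon_u(a))_{u<t}$ is constant on it. Then $f$ takes at most $t$ values.

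(c) This follows from (a) and (b) by induction on $n$.
\end{proof}

\section{Selective but not Ramsey for a block space}
\label{sec:towers}

Fix a block space $\R$. Let $\cS$ be a finite set of families, each contained in some $\B_k$, with $\B_0\in\cS$. For a block $B$ and a family $\C$ of blocks, write $B\to(\C)^{\cS}$ if for each $S\in\cS$, each $2$-coloring of $S$ is constant on some member of $\C$ contained in $B$.

\begin{definition}
An \emph{$\cS$-tower} is a sequence of nonempty families $\C_j\subseteq\B_{m_j}$, where $m_0<m_1<\cdots$, such that $B\to(\C_j)^{\cS}$ for all $j$ and all $B\in\C_{j+1}$.
\end{definition}

The use of $\covc$ in the next lemma follows Canjar's construction of selective ultrafilters \cite{Canjar}.

\begin{lemma}
\label{lem:tower}
Assume $\covc$ and let $(\C_j)$ be an $\cS$-tower. There is a selective $\R$-ultrafilter $\U$ that decides every $S\in\cS$, and such that every member of $\U$ contains a member of every $\C_j$.
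\end{lemma}
\begin{proof}
Call $Y\subseteq T$ \emph{positive} if it contains a member of every $\C_j$. Every member of $\C_{j+1}$ contains a member of $\C_j$, and members of $\C_j$ have level at least $m_j$. Hence cofinite sets are positive.

Let $\F$ be a family of fewer than $\mathfrak c$ positive sets that includes the cofinite sets and is closed under finite intersections. Let $(Y_n)$ be a decreasing sequence in the filter generated by $\F$, and let $f$ be a $2$-coloring of some $S\in\cS$. We claim that some $X\in\R$ diagonalizes $(Y_n)$, has $f$ constant on it, and meets every member of $\F$ in a positive set.

Call a block \emph{$\varepsilon$-good} if all members of $S$ inside it have color $\varepsilon$. There is $\varepsilon<2$ such that every $F\in\F$ contains an $\varepsilon$-good member of every $\C_j$. Otherwise take counterexamples $(F_0,j_0)$ and $(F_1,j_1)$, and put $j=\max(j_0,j_1)$. A member of $\C_{j+1}$ inside $F_0\cap F_1$ contains an $\varepsilon$-good member of $\C_j$ for some $\varepsilon$, hence an $\varepsilon$-good member of $\C_{j_\varepsilon}$. This is a contradiction.

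Fix this $\varepsilon$. Consider the countable set of all $a\in\AR$ whose blocks $a(i)$ are $\varepsilon$-good and satisfy $a(i)\subseteq Y_{\depth(r_i(a))}$, ordered by end-extension. Suppose that $a$ is such a condition, $F\in\F$ and $m_j\ge|a|$. Then $F\cap Y_{\depth(a)}$ contains an $\varepsilon$-good $C\in\C_j$ of level at least $\depth(a)$. If $|a|=m_j$, append $C$ to $a$. Otherwise append an $|a|$-block inside $C$, and repeat. After finitely many steps we reach a condition whose last block is a member of $\C_j$ inside $F$.

Since $j$ can be taken arbitrarily large, it follows that for all $F$ and $j$ the conditions $a$ for which $a\cap F$ contains a member of $\C_j$ are dense. The union of a filter meeting all these dense sets is the required $X$.

Now list all triples $((Y_n),S,f)$ in length $\mathfrak c$, each occurring cofinally often, and start from the cofinite sets. At each stage at which all the $Y_n$ lie in the filter generated so far, add the set $X$ given by the claim and close under finite intersections. Take unions at limit stages. Since $\mathfrak c$ has uncountable cofinality, every decreasing sequence in the final filter $\U$ is treated together with every $f$. As $\B_0\in\cS$, the filter $\U$ is an ultrafilter, and it is as required.
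\end{proof}

By (B3), the families $\C_j=\B_{m_j}$ form a $\{\B_0\}$-tower if $(m_j)$ grows fast enough. So under $\covc$ every block space has selective ultrafilters.

\begin{theorem}
\label{thm:criterion}
Let $\R$ be a block space, let $n\ge1$, and let $\cS_n=\{\B_0,\dots,\B_{n-1}\}$. Consider the following statements.
\begin{enumerate}
\item[(i)] Some selective $n$-Ramsey $\R$-ultrafilter is not Ramsey.
\item[(ii)] There are a $2$-coloring $c$ of some $\B_k$ and an $\cS_n$-tower $(\C_j)$ such that $c$ is constant on no member of $\C_0$.
\end{enumerate}
Then (i) implies (ii). If $\covc$, then (ii) implies (i).
\end{theorem}
\begin{proof}
The second assertion follows from Lemmas \ref{lem:tower} and \ref{lem:decide}(c).

Let $\U$ witness (i). By Lemma \ref{lem:decide}(c), $\U$ decides the members of $\cS_n$, and some $2$-coloring $c$ of some $\B_k$ is constant on no member of $\U$. Call a family of blocks \emph{dense} if every member of $\U$ contains a member of it.

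If $\C$ is dense, then $\C\cap\B_m$ is dense for some $m$. Otherwise there is a decreasing sequence $(Y_m)$ in $\U$ such that $Y_m$ contains no member of $\C$ of index at most $m$. Let $X\in\U\cap\R$ diagonalize it. Each block contained in $X$ lies in some $X(i)\subseteq Y_i$ and has index at most $i$. So $X$ contains no member of $\C$, a contradiction.

The blocks on which $c$ is not constant form a dense family. Otherwise $c$ is constant on each $X(i)$ for some $X\in\U\cap\R$, and sorting the $X(i)$ by their color gives a member of $\U$ on which $c$ is constant. Hence there is a dense $\C_0\subseteq\B_{m_0}$ consisting of such blocks.

Suppose that a dense $\C_j\subseteq\B_{m_j}$ has been chosen. Let $\D$ consist of the blocks $B$ of index greater than $m_j$ with $B\to(\C_j)^{\cS_n}$. It suffices to show that $\D$ is dense, for then we can take $\C_{j+1}=\D\cap\B_{m_{j+1}}$ for a suitable $m_{j+1}$.

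Suppose that $X\in\U\cap\R$ contains no member of $\D$. For each $i>m_j$ choose $k_i<n$ and a $2$-coloring $f_i$ of the $k_i$-blocks in $X(i)$ that is constant on no member of $\C_j$ inside $X(i)$. For some $k'<n$, the union $Y$ of the $X(i)$ with $k_i=k'$ is in $\U$. The union of the corresponding $f_i$ is constant on some $Z\subseteq Y$ in $\U$. Then $Z$ contains no member of $\C_j$, a contradiction.
\end{proof}

The case $n=1$ answers Question \ref{q:Dobrinen} for block spaces. Statement (ii) is $\Sigma^1_1$ in the block system, so its truth cannot be changed by forcing.

\section{Selective but not Ramsey for product spaces}
\label{sec:products}

The following spaces are modeled on those of Dobrinen, Mijares and Trujillo \cite{DMT}.

\begin{definition}
Let $J$ be a nonempty countable set. For $j\in J$ let $\K_j$ be a Ramsey class having exactly one one-element structure up to isomorphism. Let $A_{k,j}\in\K_j$, $k<\omega$, satisfy the following.
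\begin{enumerate}
\item Every $A_{0,j}$ is a singleton, and for each $k$ all but finitely many $A_{k,j}$ are singletons.
\item $A_{k,j}$ embeds into $A_{k+1,j}$, and for each $k$ it does so properly for at least one $j$.
\item Every member of $\K_j$ embeds into some $A_{k,j}$.
\end{enumerate}
Put $T(n)=\{n\}\times\prod_jA_{n,j}$. The $k$-blocks are the sets $\{n\}\times\prod_jB_j$, where $B_j$ is a copy of $A_{k,j}$ in $A_{n,j}$. The resulting space is called a \emph{product space} with \emph{factors} $\K_j$.
\end{definition}

Conditions (B1) and (B2) are clear. For (B3), apply Theorem \ref{thm:product} to the finitely many coordinates in which $A_{m,j}$ is not a singleton, and fix a point in each of the other coordinates. We use Theorem \ref{thm:product} in this way below without further comment.

For a class $\K$ and $1\le s,t<\omega$, let $\K^{s,t}$ be the class of all $(A,a)$ with $A\in\K$ and $a:[A]^s\to t$. The next lemma is a variant of Bodirsky's theorem on free superpositions \cite{Bodirsky}, and we prove it by his diagonal argument.

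\begin{lemma}
\label{lem:superposition}
If $\K$ is a Ramsey class with strong amalgamation, then $\K^{s,t}$ is a Ramsey class.
\end{lemma}
\begin{proof}
Let $(A,a),(B,b)\in\K^{s,t}$ and $r<\omega$. Let $A^\circ$ and $B^\circ$ be the underlying linear orders, equipped with $a$ and $b$. By Theorems \ref{thm:product} and \ref{thm:NR}, there are $C\in\K$ and a colored linear order $H$ with the following property: every $r$-coloring of the pairs of copies of $(A,A^\circ)$ in $(C,H)$ is constant inside some pair of copies of $(B,B^\circ)$.

There is $E\in\K$ with universe $C\times H$ such that $x\mapsto(x,g(x))$ is an embedding for every $g:C\to H$. To obtain it, treat the points $x$ of $C$ one at a time, each time strongly amalgamating $|H|$ copies of the structure built so far over the complement of $x$. Give each $s$-subset of $E$ that projects injectively to $H$ the color of its projection, and give the other $s$-subsets color $0$.

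For $C'\subseteq C$ and $H'\subseteq H$ of equal size, let $\Gamma(C',H')\subseteq E$ be the graph of the increasing bijection from $C'$ to $H'$. It is a copy of $(A,a)$ exactly when $C'\cong A$ and $H'\cong A^\circ$, and likewise for $(B,b)$. Given an $r$-coloring $f$ of the copies of $(A,a)$ in $E$, choose copies $C''$ of $B$ and $H''$ of $B^\circ$ inside which $f\circ\Gamma$ is constant. Every subset of $\Gamma(C'',H'')$ has the form $\Gamma(C',H')$ with $C'\subseteq C''$ and $H'\subseteq H''$. Hence $f$ is constant on $\Gamma(C'',H'')$, which is a copy of $(B,b)$.
\end{proof}

\begin{theorem}
\label{thm:hierarchy}
Assume $\covc$. Let $\R$ be a product space, $n\ge1$ and $2\le t\le\omega$. Suppose that for some $j_0$ the class $\K_{j_0}$ has strong amalgamation and $|A_{n-1,j_0}|<|A_{n,j_0}|$. Then there is a selective $n$-Ramsey $\R$-ultrafilter $\U$ with $\deg_{n+1}(\U)=t$.

In particular, if all factors have strong amalgamation, then such an ultrafilter exists for every $n$ and $t$.
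\end{theorem}
\begin{proof}
Write $A_k=A_{k,j_0}$ and $s=|A_n|$. We choose integers $n\le m_0<m_1<\cdots$ and colorings $c_i:[A_{m_i}]^s\to t$. They determine a coloring $c$ of $\B_n$: a block of level $m_i$ receives the $c_i$-color of its $j_0$-th coordinate, and all other blocks receive color $0$.

Let $\cS$ consist of $\B_0,\dots,\B_{n-1}$ and, if $t$ is finite, of the families $c^{-1}(u)$ for $u<t$. Let $\C_i$ consist of the $m_i$-blocks of some level $m_l$ whose $j_0$-th coordinate, colored by $c_l$, is isomorphic to $(A_{m_i},c_i)$. Thus $T(m_i)\in\C_i$. We require:
\begin{enumerate}
\item[(1)] for each $u<\min(t,i+1)$, some copy of $A_n$ in $A_{m_i}$ has $c_i$-color $u$;
\item[(2)] $T(m_{i+1})\to(\C_i)^{\cS}$.
\end{enumerate}
Start with $m_0=n$ and $c_0=0$. Suppose that $m_i$ and $c_i$ are given. Put $t'=t$ if $t$ is finite, and otherwise let $t'<\omega$ exceed all values of $c_i$. For $k<n$ the structure $A_k$ has fewer than $s$ points, so it has only one expansion in $\K_{j_0}^{s,t'}$. The structure $A_n$ has one expansion for each color. Therefore each member of $\cS$, restricted to a colored block, consists of all products of copies of one fixed tuple of structures from $\K_{j_0}^{s,t'}$ and the $\K_j$, $j\ne j_0$.

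Apply Lemma \ref{lem:superposition} and Theorem \ref{thm:product} once for each member of $\cS$, in succession. This gives a tuple $(E_j)$, with $E_{j_0}$ colored, whose product has the partition property demanded in (2). Choose $m_{i+1}>m_i$ so large that each $E_j$ embeds into $A_{m_{i+1},j}$, and so that $A_{m_{i+1}}$ contains $i+2$ distinct copies of $A_n$ disjoint from the chosen copy of $E_{j_0}$. Define $c_{i+1}$ to extend the coloring of that copy and to satisfy (1).

Every member of $\C_{i+1}$ is isomorphic to $T(m_{i+1})$, coordinatewise and with its coloring. So $(\C_i)$ is an $\cS$-tower. Let $\U$ be given by Lemma \ref{lem:tower}. It is $n$-Ramsey by Lemma \ref{lem:decide}(c), and $\deg_{n+1}(\U)\le t$ by Lemma \ref{lem:decide}(b). By (1), every color $u<t$ appears in every member of $\U$. Applying Lemma \ref{lem:decide}(a) to the finite colorings $\min(c,u)$ gives $\deg_{n+1}(\U)\ge t$.
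\end{proof}

\begin{remark}
\label{rem:DMT}
For finite $J$, our product spaces are spaces of \cite{DMT}. For $J=\omega$ the convention there is slightly different. In our notation $A_{k,j}$ is a singleton for $j>k$, and the $k$-th block of a member records only its level and the coordinates $j\le k$. One then works with maximal filters on the resulting space $\R'$. Theorem \ref{thm:hierarchy} holds for $\R'$ as well.

To see this, let $\pi:\R\to\R'$ forget the extra coordinates, and let $\G$ be the upward closure of $\{\pi(X):X\in\U\cap\R\}$. As $\pi$ is monotone, $\G$ is a filter, and it inherits diagonalizations from $\U$. The approximations below $\pi(X)$ are exactly the images of those below $X$, so the upper bounds on degrees pass to $\G$. The lower bound passes too, because $j_0\le n$ and hence $c$ factors through $\pi$.

For maximality, let $Y\in\R'$ be compatible with every member of $\G$. Let $Y_j$ be the set of points of $T$ whose $j$-th coordinate belongs to the $j$-th coordinate of the block of $Y$ at the same level, that block having index at least $j$. If $X\cap Y_j=\emptyset$, then $\pi(X)$ and $Y$ are incompatible. Thus every $Y_j$ is in $\U$. If $X\in\U\cap\R$ diagonalizes $(Y_0\cap\dots\cap Y_i)_{i<\omega}$, then $\pi(X)\le Y$, so $Y\in\G$.
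\end{remark}

\section{Selective but not Ramsey for $\R_\alpha$ and $\cH^\alpha$}
\label{sec:ZFC}

Let $D$ be a nonempty countable set of ordinals. Let $\K_D$ be the class of finite linear orders with a symmetric distance $\Delta$, defined on pairs of distinct points and taking values in $D$, such that
\[
\Delta(x,z)=\max(\Delta(x,y),\Delta(y,z))\qquad\text{whenever }x<y<z.
\]
These are the finite convexly ordered ultrametric spaces with distances in $D$. They form a Ramsey class with strong amalgamation \cite{NVT}. Its Fra\"iss\'e limit is the set $Q_D$ of finitely supported functions $D\to\mathbb Q$. Here $\Delta(x,y)$ is the largest coordinate at which $x$ and $y$ differ, and the order is decided at that coordinate. If $|D|=1$, then $\K_D$ is in effect the class of finite linear orders.

We take $\cH^\alpha$ to be a product space with $J=\alpha$ whose factors are all the class of finite linear orders. The choice of the structures $A_{k,j}$ will not matter.

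The space $\R_\alpha$ of \cite{DT2} is built from a tree $\mathbb T_\alpha$ and an auxiliary structure $\mathbb S_\alpha$. The maximal nodes of the $n$-th block of $\mathbb T_\alpha$ correspond to the maximal members of $\mathbb S_\alpha(n)$, which are ordinal-indexed sequences of integers. Let $A_n$ be the set of these sequences, ordered lexicographically, with $\Delta$ the largest coordinate of disagreement. Then $A_0$ is a point and each $A_n$ embeds properly into $A_{n+1}$. A member of $\R_\alpha$ is a sequence of copies of $A_0,A_1,\dots$ taken from an increasing sequence of blocks.

Beyond this description we need only the pigeonhole principle \textbf{A.4} for points. It implies that for all $k$ and $r$ there is $N$ with $A_N\to(A_k)^{A_0}_r$, since otherwise the union of the bad colorings would be constant on no member of $\R_\alpha$. The next lemma therefore shows that $\R_\alpha$ is a product space with a single factor $\K_D$.

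\begin{lemma}
Let $(A_k)$ be a sequence of finite convexly ordered ultrametric spaces, each embedding into the next, with $A_0$ a point. Let $D$ be the set of distances occurring in them. Suppose that for all $k$ and $r$ there is $N$ with $A_N\to(A_k)^{A_0}_r$. Then every member of $\K_D$ embeds into some $A_k$.
\end{lemma}
\begin{proof}
For finite $F\subseteq D$ and $2\le w<\omega$, regard the set $w^F$ of functions $F\to w$ as a subspace of $Q_D$. It suffices to embed each $w^F$. We use induction on $|F|$, the case $F=\emptyset$ being trivial.

Let $\gamma=\max F$ and $F'=F\setminus\{\gamma\}$. Choose $A_k$ containing a copy of $w^{F'}$ and a pair at distance $\gamma$, and let $A_N\to(A_k)^{A_0}_w$. Call an open $\gamma$-ball of $A_N$ \emph{rich} if it contains a copy of $w^{F'}$. If some closed $\gamma$-ball includes $w$ rich open balls, then $w^F$ embeds into $A_N$.

Otherwise, number the rich open balls within each closed $\gamma$-ball by distinct integers from $\{1,\dots,w-1\}$. Color each point by the number of its open ball, or by $0$ if that ball is not rich. A set of color $0$ contains no copy of $w^{F'}$, and a set of any other single color contains no pair at distance $\gamma$. This contradicts the choice of $N$.
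\end{proof}

In the next proof we obtain the extra level used in \cite{Trujillo} from a given ultrafilter, by passing from points to pairs of points. Ultrafilters induced on finite configurations in this way also appear in \cite{DT1,DT2}.

\begin{theorem}[ZFC]
\label{thm:ZFC}
Let $\R$ be a product space having a factor $\K_{j_0}=\K_D$. If there is a selective $\R$-ultrafilter, then there is a selective $\R$-ultrafilter that is not Ramsey.
\end{theorem}
\begin{proof}
Let $\U$ be selective. We may assume that it is Ramsey. We use the following consequence.
\begin{quote}
$(\dagger)$ Let $\D$ be a family of blocks such that, for every $m$, every member of $\U$ contains an $m$-block from $\D$. Then each decreasing sequence $(Y_i)$ in $\U$ is diagonalized by some $X\in\U\cap\R$ with $X(m)\in\D$ for all $m$.
\end{quote}
Indeed, $\U$ decides $\B_m$, so there is $Z_m\in\U$ all of whose $m$-blocks are in $\D$. Now diagonalize the sets $Y_i\cap Z_0\cap\dots\cap Z_i$.

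Let $\delta=\min D$. For a convexly ordered ultrametric space $B$ with distances in $D$, let
\[
B^*=\{(x,y)\in B^2:x<y,\ \Delta(x,y)=\delta\},
\]
ordered lexicographically. The distance between distinct $(x,y)$ and $(x',y')$ is $\Delta(x,x')$ if $x\ne x'$, and $\delta$ otherwise. This is again a convexly ordered ultrametric space, and embeddings $B\to C$ induce embeddings $B^*\to C^*$. Moreover $Q_D^*\cong Q_D$. Indeed, each closed $\delta$-ball, which is a copy of $\mathbb Q$, is replaced by the lexicographic order on the increasing pairs of rationals, which is again a copy of $\mathbb Q$.

For $Y\subseteq T$, let $Y^*$ be the set of pairs $(p,q)\in Y^2$ of the same level that agree outside coordinate $j_0$ and satisfy $p_{j_0}<q_{j_0}$ and $\Delta(p_{j_0},q_{j_0})=\delta$. For a block $b=\{n\}\times\prod_jB_j$, we identify $b^*$ with $\{n\}\times B_{j_0}^*\times\prod_{j\ne j_0}B_j$.

\emph{Step 1. For every Ramsey $\R$-ultrafilter $\U$, the sets $Y^*$, $Y\in\U$, generate an ultrafilter $\U^*$ on $T^*$.}
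These sets are nonempty, and $(Y\cap Z)^*=Y^*\cap Z^*$. Let $f:T^*\to2$. By Theorem \ref{thm:product}, for each $m$ every block of sufficiently large index contains an $m$-block $b$ such that $f$ is constant on $b^*$. By $(\dagger)$ there is $X\in\U\cap\R$ such that $f$ is constant on each $X(m)^*$. Sorting the blocks $X(m)$ by color gives $Y\in\U$ with $f$ constant on $Y^*$.

\emph{Step 2. The ultrafilter $\V$.}
Choose a strictly increasing $h:\omega\to\omega$, embeddings of $A_{n,j_0}^*$ into $A_{h(n),j_0}$, and embeddings of $A_{n,j}$ into $A_{h(n),j}$ for $j\ne j_0$. Together they give an injection $\iota:T^*\to T$. Let $\V=\iota(\U^*)$, the ultrafilter generated by the sets $\iota(Y^*)$ for $Y\in\U$. If $Y$ is almost contained in $Z$, then $Y^*$ is almost contained in $Z^*$, so $\V$ is a p-point. Also $d(\V)=h(d(\U))$ is selective. By Lemma \ref{lem:selective}(a), $\V$ is selective provided that it is an $\R$-ultrafilter.

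\emph{Step 3. $\V$ is an $\R$-ultrafilter.}
We first find a strictly increasing $g$ such that, for each $m$, every block $B$ of sufficiently large index contains an $m$-block $b$ with
\begin{equation}
\label{eq:sandwich}
\iota(b^*)\subseteq w\subseteq\iota(B^*)\quad\text{for some $g(m)$-block }w.
\end{equation}
Take a copy $A\subseteq Q_D$ of $A_{m,j_0}$. Choose $g(m)\ge m$, larger than the previous values of $g$, such that $A^*$ embeds into $A_{g(m),j_0}$. By the homogeneity of $Q_D^*$, there is a copy $W$ of $A_{g(m),j_0}$ with $A^*\subseteq W\subseteq Q_D^*$. Then $W\subseteq C^*$ for some finite $C$ with $A\subseteq C\subseteq Q_D$, and $C$ embeds into $A_{N,j_0}$ for all large $N$. In the other coordinates use embeddings $A_{m,j}\to A_{g(m),j}\to A_{N,j}$. This proves \eqref{eq:sandwich}.

Now fix $X\in\U\cap\R$. Let $\D$ consist of the $m$-blocks $b$, $m<\omega$, such that $\iota(b^*)\subseteq w\subseteq\iota(X^*)$ for some $g(m)$-block $w$ of level $h(d(b))$. By \eqref{eq:sandwich}, $\D$ satisfies the hypothesis of $(\dagger)$. Again by \eqref{eq:sandwich}, we can choose an increasing function $L$ such that $\iota(X^*)$ contains $g(i)$-blocks at $g(i)$ distinct levels $h(l)$ with $i\le l<L(i)$. Let $Y_i$ be the set of points of level at least $L(i)$. Take $X'$ from $(\dagger)$, and let $w_m$ witness that $X'(m)\in\D$.

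Fix $m$ and put $i=\depth(r_m(X'))\ge m$. The level of $w_m$ is at least $h(L(i))$, and if $m>0$, the level of $w_{m-1}$ is $h(i-1)$. So between them, or below $w_0$ if $m=0$, there are at least $g(m)$ levels at which $\iota(X^*)$ contains a $g(m)$-block. Use these levels to insert blocks inside $\iota(X^*)$ of all indices strictly between $g(m-1)$ and $g(m)$, or of all indices below $g(0)$ if $m=0$. Together with the $w_m$, the inserted blocks form a set $Z\in\R$ with
\[
\iota((X')^*)\subseteq Z\subseteq\iota(X^*).
\]
Hence $\V\cap\R$ is a base for $\V$.

\emph{Step 4. $\V$ is not Ramsey.}
Call a pair $(\iota(p,q),\iota(p',q'))\in T^*$ red if $p=p'$, and call all other members of $T^*$ blue. Each $Y\in\U$ contains three points $p,q,q'$ of the same level that agree outside $j_0$, and whose $j_0$-th coordinates are increasing and pairwise at distance $\delta$. The set $(\iota(Y^*))^*$ then contains the red pair $(\iota(p,q),\iota(p,q'))$ and the blue pair $(\iota(p,q),\iota(q,q'))$. So $\V^*$ is not an ultrafilter. By Step 1, $\V$ is not Ramsey.
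\end{proof}

Theorems \ref{thm:hierarchy} and \ref{thm:ZFC} answer Questions 2 and 3 of \cite{Trujillo} and strengthen the separations proved there.

\begin{corollary}
\label{cor:main}
Let $\R$ be $\R_\alpha$ or $\cH^\alpha$ with $1\le\alpha<\omega_1$, or a finite product of such spaces.
\begin{enumerate}
\item[(a)] In ZFC, selective and Ramsey are equivalent for $\R$ if and only if there is no selective $\R$-ultrafilter.
\item[(b)] If $\covc$, then for all $n\ge1$ and $2\le t\le\omega$ there is a selective $n$-Ramsey $\R$-ultrafilter $\U$ with $\deg_{n+1}(\U)=t$.
\end{enumerate}
\end{corollary}

Remark \ref{rem:DMT} gives (b) also for $\cH^\omega$ in the convention of \cite{DMT}.

\section{A block space for which selective implies Ramsey}
\label{sec:example}

The space is built in stages. A point of stage $s+1$ carries a list of blocks of stage $s$, and a coloring of those blocks will be coded by coloring the point with the parity of a sum of their colors.

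For $i<\omega$, let $E(i)$ be the set of two-element subsets of $\{0,\dots,i\}$.

\begin{definition}
By recursion on $s$ we define a countable set $W_s$ and, for each $l\ge s+2$, a nonempty family $\F_s(l)$ of finite subsets of $W_s$. We write $\A_s=\F_s(s+2)$. Let $W_0=\{0\}$ and $\F_0(l)=\{W_0\}$. Let
\[
W_{s+1}=\{(e,\tau,x):e\in[\omega]^2,\ \tau:E(\min e)\to\A_s,\ x\in W_s\}.
\]
For $l\ge s+3$, the family $\F_{s+1}(l)$ consists of the sets
\[
\langle L,M\rangle=\{(e,\tau,x)\in W_{s+1}:e\in[L]^2,\ x\in M(e),\ \forall e'\in E(\min e)\ \ \tau(e')\subseteq M(e')\}.
\]
Here $L\in[\omega]^l$, and $M$ is a function on $[\omega]^2$ with $M(e)\in\F_s(l)$ for $e\in[L]^2$ and $M(e)\in\A_s$ for all other $e$.
\end{definition}

Call a pair \emph{relevant to $L$} if it belongs to $[L]^2\cup E(i)$, where $i$ is the second largest element of $L$. The set $\langle L,M\rangle$ depends only on $L$ and the values of $M$ at relevant pairs.

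The maps $x\mapsto(e,\tau,x)$ from $W_s$ to $W_{s+1}$, their compositions, and the identity maps are called \emph{fiber maps}. For $k\le s$, the ranges of the fiber maps $W_k\to W_s$ partition $W_s$. For $k\le m\le s$, this partition refines the one given by the fiber maps from $W_m$. Let $\F_{k,s}(l)$ be the family of images of members of $\F_k(l)$ under fiber maps into $W_s$.

\begin{lemma}
\label{lem:facts}
For every $s$ the following hold.
\begin{enumerate}
\item[(a)] Members of $\F_s(l)$ are nonempty, and their size is bounded in terms of $s$ and $l$. None of them properly contains another.
\item[(b)] If $s+2\le l'\le l$, every member of $\F_s(l)$ contains a member of $\F_s(l')$.
\item[(c)] In $W_{s+1}$, $\langle L',M'\rangle\subseteq\langle L,M\rangle$ if and only if $L'\subseteq L$ and $M'(e)\subseteq M(e)$ for all $e$ relevant to $L'$.
\item[(d)] If $F\in\F_s(l)$ and $\varphi:W_k\to W_s$ is a fiber map, then $\varphi^{-1}(F)$ is empty or belongs to $\F_k(l)$.
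\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a), (b) and (d) are trivial for $s=0$. Assume them for $s$. By (b), every value $M'(e')$ contains a member of $\A_s$. So for each $e\in[L']^2$ there is $\tau$ with $\{e\}\times\{\tau\}\times M'(e)\subseteq\langle L',M'\rangle$. In particular $\langle L',M'\rangle$ is nonempty. Moreover, if it is contained in $\langle L,M\rangle$, then $L'\subseteq L$ and $M'(e)\subseteq M(e)$ for $e\in[L']^2$.

Let $e'\notin[L']^2$ be relevant to $L'$, and let $e$ consist of the two largest elements of $L'$. By (a), the function $\tau$ above has $\tau(e')=M'(e')$. So the inclusion also gives $M'(e')\subseteq M(e')$. The converse in (c) is clear.

We pass to $s+1$. For $(e,\tau,x)\in\langle L,M\rangle$, the values of $\tau$ outside $[L]^2$ are determined by $M$, which bounds the size. The last assertion of (a) follows from (c) and the induction hypothesis. For (b), shrink $L$ and the sets $M(e)$. For (d), the preimage of $\langle L,M\rangle$ under $x\mapsto(e,\tau,x)$ is either empty or $M(e)\in\F_s(l)$.
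\end{proof}

\begin{lemma}
\label{lem:exampleRamsey}
Let $k\le s$, $l_0\ge k+2$, $l\ge s+2$ and $r<\omega$. There is $l'\ge l$ such that, for every $r$-coloring of $\F_{k,s}(l_0)$, every member of $\F_s(l')$ contains a member of $\F_s(l)$ on which the coloring is constant.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. The statement for $s$ implies the following product form.
\begin{quote}
$(\ddagger)$ Let each of $\G_1,\dots,\G_p$ be of the form $\F_{k,s}(l_0)$, and let $l,r$ be given. For all large $l'$, all $F_1,\dots,F_p\in\F_s(l')$ and every $r$-coloring of $\prod_i\G_i$, there are $F_i'\subseteq F_i$ in $\F_s(l)$ such that all tuples $(G_i)$ with $G_i\subseteq F_i'$ have the same color.
\end{quote}
This is the usual induction on $p$. Shrink $F_1,\dots,F_{p-1}$ to members of $\F_s(l_1)$, where $l_1$ works for $p-1$ factors. Color each $G_p$ by the coloring that it induces on the tuples from these sets. By Lemma \ref{lem:facts}(a), the number of colors is bounded independently of $l'$. Make this coloring constant, and then treat the first $p-1$ factors.

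Now consider stage $s+1$. By Lemma \ref{lem:facts}(b) we may assume that $l\ge l_0$. Put $u=2$ if $k\le s$, and $u=l_0$ if $k=s+1$. By Ramsey's theorem choose $N$ with $N\to(l)^u_r$. Let $l'\ge N$ be large enough for $\binom Nu$ successive applications of $(\ddagger)$ as below, each with $\binom N2$ factors, the last of them ending in $\F_s(l)$.

Let $\langle L,M\rangle\in\F_{s+1}(l')$ and a coloring be given. Choose $L_1\in[L]^N$. For each $e\notin[L_1]^2$, fix $G_e\in\A_s$ with $G_e\subseteq M(e)$. For $I\in[L_1]^u$, an \emph{$I$-tuple} is a choice of sets $G_e\subseteq M(e)$, $e\in[L_1]^2$, of the following kind.
\begin{itemize}
\item If $k\le s$, then $G_I\in\F_{k,s}(l_0)$ and $G_e\in\A_s$ for $e\ne I$. The tuple \emph{names} the set $\{I\}\times\{\tau\}\times G_I$, where $\tau(e)=G_e$ for $e\in E(\min I)$.
\item If $k=s+1$, then $G_e\in\F_s(l_0)$ for $e\in[I]^2$ and $G_e\in\A_s$ otherwise. The tuple \emph{names} the set $\langle I,(G_e)_{e\in[\omega]^2}\rangle$.
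\end{itemize}
In both cases the named set belongs to $\F_{k,s+1}(l_0)$, and we give the tuple its color. Apply $(\ddagger)$ once for each $I$. We obtain sets $M_1(e)\subseteq M(e)$ in $\F_s(l)$, for $e\in[L_1]^2$, such that the color of an $I$-tuple inside them depends only on $I$. Choose $L_2\in[L_1]^l$ such that this color is the same for all $I\in[L_2]^u$.

Put $M_2(e)=M_1(e)$ for $e\in[L_2]^2$. For $e\in[L_1]^2\setminus[L_2]^2$, let $M_2(e)$ be a member of $\A_s$ inside $M_1(e)$. For all remaining $e$, put $M_2(e)=G_e$. Then $\langle L_2,M_2\rangle\in\F_{s+1}(l)$ is contained in $\langle L,M\rangle$. By Lemma \ref{lem:facts}(a) and (c), each member of $\F_{k,s+1}(l_0)$ inside it is named by an $I$-tuple inside the sets $M_1(e)$, with $I\subseteq L_2$; entries that do not affect the named set can be filled in arbitrarily. So the coloring is constant on $\langle L_2,M_2\rangle$.
\end{proof}

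Regard the sets $W_n$ as pairwise disjoint, and choose $T(n)\in\A_n$. Let the $k$-blocks of level $n\ge k$ be the members of $\F_{k,n}(k+2)$ contained in $T(n)$.

This is a block system. Condition (B1) is clear. By Lemma \ref{lem:facts}(b) and (d), every $(k+1)$-block contains a $k$-block. A $k$-block lies in the range of one fiber map from $W_k$, while a $(k+1)$-block meets at least three such ranges. This gives (B2). For any $m$ and $l'\ge m+2$, an $N$-block with $N$ large contains the image of a member of $\F_m(l')$ under a fiber map. So (B3) follows from Lemma \ref{lem:exampleRamsey} with $s=m$, $l_0=k+2$ and $l=m+2$. Let $\R_\oplus$ be the resulting block space.

\begin{theorem}[ZFC]
\label{thm:example}
Every $\R_\oplus$-ultrafilter decides $\B_k$ for every $k$. Consequently, an $\R_\oplus$-ultrafilter is selective if and only if it is Ramsey.
\end{theorem}
\begin{proof}
The second assertion follows from the first by Lemmas \ref{lem:selective}(b) and \ref{lem:decide}(c). Let $\U$ be an $\R_\oplus$-ultrafilter and let $c:\B_k\to2$. Extend $c$ by the value $0$ to all members of the families $\F_{k,n}(k+2)$. For a fiber map $\varphi:W_{k+1}\to W_n$ and $a\in\A_k$, write
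\[
c_\varphi(e,\tau,a)=c(\{\varphi(e,\tau,x):x\in a\}).
\]
Every point of level $n>k$ has a unique representation $\varphi(\{j,j'\},\tau,x)$ with $\varphi$ as above and $j<j'$. Define
\begin{equation}
\label{eq:parity}
f(\varphi(\{j,j'\},\tau,x))=\sum_{i<j}c_\varphi\bigl(\{i,j\},\,\tau{\restriction}E(i),\,\tau(\{i,j\})\bigr)\pmod 2,
\end{equation}
and put $f=0$ on the levels $n\le k$. Choose $X\in\U\cap\R_\oplus$ on which $f$ is constant.

Let $m>k$, and let $\varphi$ be a fiber map from $W_{k+1}$ whose range meets $X(m)$. By Lemma \ref{lem:facts}(d), $\varphi^{-1}(X(m))=\langle L,M\rangle\in\F_{k+1}(m+2)$ for some $L$ and $M$. Call a point $\varphi(e,\tau,x)\in X(m)$ \emph{outer} if $\max e=\max L$. Any $(k+1)$-block inside $X(m)$ has the form $\varphi(\langle L',M'\rangle)$ for some such $\varphi$, with $L'\subseteq L$ and $|L'|\ge3$. Its points for which $e$ consists of the two least elements of $L'$ are not outer. Thus the set $O$ of all outer points contains no $(k+1)$-block, and so $O\notin\U$. Therefore
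\[
Y=X\setminus(O\cup r_{k+1}(X))\in\U.
\]

We claim that two $k$-blocks contained in $Y$ and in the range of the same fiber map from $W_k$ have the same color. They have the form $\varphi(\{e\}\times\{\tau\}\times a)$ and $\varphi(\{e\}\times\{\tau\}\times a')$, and lie in some $X(m)$ with $m>k$. With $L$ and $M$ as above, we have $e=\{i,j\}\subseteq L$ where $i<j<j'=\max L$. Also $a,a'\subseteq M(e)$, and $\tau(e')\subseteq M(e')$ for all $e'\in E(i)$.

Extend $\tau$ to $\sigma:E(j)\to\A_k$ such that $\sigma(e')\subseteq M(e')$ for all $e'$ and $\sigma(e)=a$. Let $\sigma'$ agree with $\sigma$ except that $\sigma'(e)=a'$. For $x\in M(\{j,j'\})$, the points $\varphi(\{j,j'\},\sigma,x)$ and $\varphi(\{j,j'\},\sigma',x)$ both lie in $X$, so $f$ agrees on them. The pair $e$ belongs to no $E(i')$ with $i'<j$. Hence the two sums \eqref{eq:parity} have the same terms, except possibly the term indexed by $i$. That term must then agree as well, which means that $c_\varphi(e,\tau,a)=c_\varphi(e,\tau,a')$. This proves the claim.

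Color each point of $Y$ by the common color of the $k$-blocks of $Y$ that lie in the same range of a fiber map from $W_k$, or by $0$ if there are none. One color class belongs to $\U$, and $c$ is constant on it.
\end{proof}

The equivalence is not vacuous, since selective $\R_\oplus$-ultrafilters exist under $\covc$ by Lemma \ref{lem:tower}. They are p-points on which the finite-to-one map $d$ is neither constant nor one-to-one on any member. So none of them is isomorphic to a selective ultrafilter on $\omega$.

\section{Conclusion}
\label{sec:conclusion}

Theorem \ref{thm:criterion} reduces Dobrinen's question for block spaces to the existence of towers, and both answers occur. Strong amalgamation produces towers that separate selective from Ramsey at every length of approximation and with every degree. The space $\R_\oplus$ has no separating tower, so growth of the blocks does not by itself separate the two notions.

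We have not classified the topological Ramsey spaces that are not block spaces, and for them Question \ref{q:Dobrinen} remains open in general. Within our setting, the proof of Theorem \ref{thm:ZFC} depends on the isomorphism $Q_D^*\cong Q_D$, for which we have no analogue in an arbitrary factor.

\begin{question}
Does Theorem \ref{thm:ZFC} hold in ZFC for every product space whose factors have strong amalgamation?
\end{question}

The construction of $\R_\oplus$ needs infinitely many stages, one for each index of blocks. This suggests a finiteness condition as a possible substitute for strong amalgamation.

\begin{question}
Assume $\covc$. If the factors of a product space are Ramsey classes in finite relational languages, must there be a selective ultrafilter that is not Ramsey?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH} F. G. Abramson, L. A. Harrington, Models without indiscernibles, J. Symbolic Logic 43 (1978) 572--600.

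\bibitem{BJ} T. Bartoszy\'nski, H. Judah, Set Theory: On the Structure of the Real Line, A K Peters, 1995.

\bibitem{Blass} A. Blass, Ultrafilters related to Hindman's finite-unions theorem and its extensions, Contemp. Math. 65 (1987).

\bibitem{Bodirsky} M. Bodirsky, New Ramsey classes from old, Electron. J. Combin. 21 (2014).

\bibitem{Booth} D. Booth, Ultrafilters on a countable set, Ann. Math. Logic 2 (1970) 1--24.

\bibitem{Canjar} R. M. Canjar, On the generic existence of special ultrafilters, Proc. Amer. Math. Soc. 110 (1990) 233--241.

\bibitem{DMN} C. Di Prisco, J. G. Mijares, J. Nieto, Local Ramsey theory: an abstract approach, Math. Log. Q. 63 (2017).

\bibitem{DMT} N. Dobrinen, J. G. Mijares, T. Trujillo, Topological Ramsey spaces from Fra\"iss\'e classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points, Arch. Math. Logic 56 (2017); arXiv:1401.8105.

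\bibitem{DT1} N. Dobrinen, S. Todorcevic, A new class of Ramsey-classification theorems and their application in the Tukey theory of ultrafilters, Part 1, Trans. Amer. Math. Soc. 366 (2014) 1659--1684.

\bibitem{DT2} N. Dobrinen, S. Todorcevic, A new class of Ramsey-classification theorems and their applications in the Tukey theory of ultrafilters, Part 2, Trans. Amer. Math. Soc. 367 (2015) 4627--4659; arXiv:1205.5909.

\bibitem{Mijares} J. G. Mijares, A notion of selective ultrafilter corresponding to topological Ramsey spaces, Math. Log. Q. 53 (2007) 255--267.

\bibitem{NR} J. Ne\v{s}et\v{r}il, V. R\"odl, Partitions of finite relational and set systems, J. Combin. Theory Ser. A 22 (1977) 289--312.

\bibitem{NVT} L. Nguyen Van Th\'e, Structural Ramsey theory of metric spaces and topological dynamics of isometry groups, Mem. Amer. Math. Soc. 206 (2010); arXiv:0804.1593.

\bibitem{Sokic} M. Soki\'c, Ramsey property of posets and related structures, Ph.D. thesis, University of Toronto, 2010.

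\bibitem{Todorcevic} S. Todorcevic, Introduction to Ramsey Spaces, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem{Trujillo} T. Trujillo, Selective but not Ramsey, arXiv:1312.5411 (2013).

\bibitem{Zheng} Y. Y. Zheng, Selective ultrafilters on FIN, Proc. Amer. Math. Soc. 145 (2017).

\end{thebibliography}

\end{document}
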